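\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\bk}{\mathbf k}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\s}{\mathfrak s}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\bE}{\mathbf E}
\newcommand{\Sym}{\mathsf S}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Post-Lie$_\infty$ algebras and homotopy Rota-Baxter operators]{Which homotopy Rota-Baxter operators induce post-Lie$_\infty$ algebras?}
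\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lazarev, Sheng and Tang proved that a homotopy Rota-Baxter operator on an open-closed homotopy Lie algebra induces a post-Lie$_\infty$ algebra, provided the open-closed structure is an $L_\infty$-action. In this paper, we settle the general case. We first show that post-Lie$_\infty$ algebras up to quasi-isomorphism correspond bijectively to open-closed homotopy Lie algebras with two transversal sections up to weak equivalence. Next we show that every homotopy Rota-Baxter operator gives a twisted post-Lie$_\infty$ algebra, and that it induces an untwisted one exactly when it has a lift transversal to its graph. This condition is universal: for every affine variety $X$ there is an operator on a finite-dimensional Lie algebra extension which induces a post-Lie$_\infty$ algebra over precisely those fields where $X$ has a point. The same holds for the existence of a post-Lie structure on a pair of Lie algebras. Finally, we express post-Lie cohomology through Chevalley-Eilenberg cohomology and determine the post-Lie algebras that satisfy the second Whitehead lemma.
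\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Post-Lie algebras}

A post-Lie algebra \cite{Val} is a vector space $\fa$ with a Lie bracket and a product $\rhd$, such that $x\rhd y-y\rhd x+[x,y]$ is a second Lie bracket and the resulting sub-adjacent Lie algebra $\g$ acts on $\n=(\fa,[\cdot,\cdot])$ by the derivations $x\rhd\cdot$. Equivalently, it is a semidirect product $\g\ltimes\n$ with two sections whose images are complementary. Letourmy \cite{Let} has recently built a theory of modules and cohomology on this description.

After a first step in \cite{TBGS}, the homotopy theory of post-Lie algebras was set up by Lazarev, Sheng and Tang \cite{LST}. They constructed the controlling graded Lie algebra, defined post-Lie$_\infty$ algebras as its Maurer-Cartan elements, and characterized them as the $L_\infty$-actions of a graded space on itself which satisfy an explicit equation \cite[Theorem 4.13]{LST}. That equation uses the identity map of the space, so it is not invariant under quasi-isomorphisms of actions.

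\subsection{Rota-Baxter operators}

Relative Rota-Baxter operators induce post-Lie algebras \cite{BGN}. Homotopy versions of these operators were defined for $L_\infty$-actions in \cite{CC}, and for all open-closed homotopy Lie algebras $(\g,\h,\{l_k\},\{R_{p,q}\})$, that is, for all extensions of $L_\infty$-algebras, in \cite{LST}. For the non-relative theory see \cite{CWZ}. By \cite[Theorem 5.10]{LST}, such an operator induces a post-Lie$_\infty$ algebra under the hypothesis
\begin{equation}\label{eq:hyp}
R_{p,0}=0\quad\text{for all }p\ge1.
\end{equation}
Our aim is to determine what happens without \eqref{eq:hyp}. For abelian extensions of ordinary Lie algebras, the operators in question are the twisted Rota-Baxter operators studied by Das \cite{Das}, following Uchino \cite{Uch}, and they induce NS-Lie algebras.

\subsection{The existence problem}

Which pairs $(\g,\n)$ of Lie algebras come from a post-Lie algebra? This question arises from affine actions on Lie groups \cite{BDV}, and has been answered for many classes of pairs \cite{BD,BDM}. We will see that every pair of Lie algebras of equal dimension comes from a Rota-Baxter operator once \eqref{eq:hyp} is dropped, so the two problems are closely linked.

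\subsection{Main results and outline of the paper}

In Section \ref{sec:con}, we enlarge the controlling algebra of \cite{LST} by components $\Sym^p(V)\otimes\Sym^0(V)\to V$. Its Maurer-Cartan elements are called twisted post-Lie$_\infty$ structures.

In Section \ref{sec:oc}, we prove a homotopy invariant form of \cite[Theorem 4.13]{LST}. An open-closed homotopy Lie algebra comes from a post-Lie$_\infty$ algebra, up to weak equivalence, if and only if it has two sections whose linear parts differ by a quasi-isomorphism. The two sections determine the post-Lie$_\infty$ algebra up to quasi-isomorphism (Theorem \ref{thm:char}).

Section \ref{sec:rb} contains the main results. Every homotopy Rota-Baxter operator gives a twisted post-Lie$_\infty$ algebra, and all of these arise (Theorem \ref{thm:twisted}). Theorem \ref{thm:main} replaces \eqref{eq:hyp} by a necessary and sufficient condition: the operator must have a lift to the extension which is transversal to its graph. Some condition is needed, already for $\g=\mathfrak{sl}_2$ (Example \ref{ex:sl2}). In fact, by Theorem \ref{thm:univ}, the condition can express the solvability of any finite system of polynomial equations. This remains true if one asks only for some post-Lie$_\infty$ algebra with the correct underlying and sub-adjacent $L_\infty$-algebras. Hence no criterion that is insensitive to field extensions can exist, either for our problem or for the existence problem on pairs.

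In Section \ref{sec:coh}, we apply the two sections to the cohomology of \cite{LST}. We obtain two exact sequences, and a spectral sequence whose bottom row is the cohomology of \cite{TBGS}. We deduce that the second cohomology of a finite-dimensional post-Lie algebra vanishes for all finite-dimensional coefficients exactly when the sub-adjacent Lie algebra is semisimple (Theorem \ref{thm:wh}).

\subsection{Notation and conventions}

We follow \cite{LST}. The ground field $\bk$ has characteristic zero. The structure maps of an $L_\infty$-algebra are graded symmetric of degree $1$, so an ordinary Lie algebra sits in degree $-1$.

A {\bf formal map} $V\to W$ is a homogeneous element $f=\sum_{n\ge1}f_n$ of $\Hom(\bar\Sym(V),W)$. We write
\[
f(x)=\sum_{n\ge1}\frac1{n!}f_n(x,\ldots,x),\qquad
f'(x)[w]=\sum_{n\ge0}\frac1{n!}f_{n+1}(w,x,\ldots,x).
\]
Here $x$ is a degree $0$ element of the tensor product of $V$ with a nilpotent graded commutative algebra. These values determine $f$, and the notation absorbs all Koszul signs. For a formal map in two variables, $f_{p,q}$ are its components and $\partial_1f,\partial_2f$ its partial derivatives. Formal maps of degree $0$ can be substituted into others, with the usual chain rule. Such a map is invertible if and only if its linear part is.

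The Nijenhuis-Richardson product is $(f\diamond g)(x)=f'(x)[g(x)]$. An $L_\infty$-structure is a formal map $l$ of degree $1$ with $l\diamond l=0$. An $L_\infty$-morphism is a formal map $\phi$ of degree $0$ with $\phi'(x)[l(x)]=\tilde l(\phi(x))$.

\section{The controlling algebra of twisted post-Lie$_\infty$ algebras}\label{sec:con}

In this section, we define twisted post-Lie$_\infty$ algebras and construct them from sections of open-closed homotopy Lie algebras.

For a graded vector space $V$, put $\widehat C(V)=\Hom(\bar\Sym(V\oplus V),V)$ and
\begin{equation}\label{eq:prod}
(f\circ g)(x,y)=\partial_1f(x,y)[g(x,x)]+\partial_2f(x,y)[g(x,y)].
\end{equation}
The maps with $f(x,0)=0$ form the subspace $C(V)=\Hom(\Sym(V)\otimes\bar\Sym(V),V)$. On $C(V)$, the two terms of \eqref{eq:prod} are the two shuffle sums which define the product in \cite[Theorem 2.15]{LST}.

\begin{pro}\label{pro:X}
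Put $X_f(x,y)=(f(x,x),f(x,y))$. Then $X_f\diamond X_g=X_{f\circ g}$. Consequently the commutator of \eqref{eq:prod} makes $\widehat C(V)$ a graded Lie algebra, containing the controlling algebra $C(V)$.
\end{pro}

\begin{proof}
The second component of $X_f\diamond X_g$ is \eqref{eq:prod}. By the chain rule, the first is \eqref{eq:prod} evaluated at $y=x$. The map $f\mapsto X_f$ is injective, and the last assertion follows.
\end{proof}

\begin{defi}
A {\bf twisted post-Lie$_\infty$ structure} on $V$ is an element $M\in\widehat C(V)$ of degree $1$ with $M\circ M=0$. Its {\bf underlying} and {\bf sub-adjacent} $L_\infty$-structures are $M(0,y)$ and $M(x,x)$.
\end{defi}

Thus $M$ is a post-Lie$_\infty$ structure in the sense of \cite{LST} exactly when $M(x,0)=0$.

An {\bf open-closed homotopy Lie algebra} $E=(\g,\h,l,R)$ is an $L_\infty$-structure on $\g\oplus\h$ of the form $(l(x),R(x,u))$; see \cite[Definition 4.8 and Remark 4.9]{LST}. This means that $l\diamond l=0$ and
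\begin{equation}\label{eq:oc}
\partial_1R(x,u)[l(x)]+\partial_2R(x,u)[R(x,u)]=0.
\end{equation}
Its {\bf base} is $(\g,l)$ and its {\bf fibre} is $(\h,\mu)$, where $\mu(u)=R(0,u)$. It is an {\bf $L_\infty$-action} if $R(x,0)=0$. A {\bf section} is a formal map $\sigma:\g\to\h$ of degree $0$ such that $x\mapsto(x,\sigma(x))$ is an $L_\infty$-morphism, that is,
\begin{equation}\label{eq:sec}
R(x,\sigma(x))=\sigma'(x)[l(x)].
\end{equation}
A {\bf morphism} $E\to\tilde E$ is an $L_\infty$-morphism of the form $(\phi(x),\psi(x,u))$. It {\bf carries} $\sigma$ to $\tilde\sigma$ if $\psi(x,\sigma(x))=\tilde\sigma(\phi(x))$. For an $L_\infty$-morphism $\chi$ with target $\g$, the {\bf pullback} $\chi^*E$ has the source of $\chi$ as its base and is given by $R(\chi(x),u)$. Sections pull back by substitution.

By Proposition \ref{pro:X}, $M$ is a twisted post-Lie$_\infty$ structure if and only if $X_M$ is an open-closed homotopy Lie algebra. We denote it by $E(M)$. It always has the section $\Id$, and $0$ is a section exactly when $M$ is untwisted. The following converse will be used repeatedly.

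\begin{pro}\label{pro:strict}
Let $\tau$ be a section of $E=(\g,\h,l,R)$, and let $\sigma:\g\to\h$ be a formal map of degree $0$ such that $\delta=\tau-\sigma$ is invertible. Then
\[
M(x,y)=R(z,y+\sigma(z))-\sigma'(z)[l(z)],\qquad z=\delta^{-1}(x),
\]
is a twisted post-Lie$_\infty$ structure on $\h$ with underlying structure $\mu$. The map $(x,u)\mapsto(\delta(x),u-\sigma(x))$ is an isomorphism $E\to E(M)$ carrying $\tau$ to $\Id$ and $\sigma$ to $0$. The structure $M$ is untwisted if and only if $\sigma$ is a section.
\end{pro}

\begin{proof}
The translation $(x,u)\mapsto(x,u-\sigma(x))$ transports $(l,R)$ to $(l,R^\sigma)$, where
\[
R^\sigma(x,y)=R(x,y+\sigma(x))-\sigma'(x)[l(x)].
\]
We have $R^\sigma(0,y)=\mu(y)$, and $R^\sigma(x,0)=0$ is equivalent to \eqref{eq:sec}. The translation carries $\tau$ to $\delta$, so $R^\sigma(x,\delta(x))=\delta'(x)[l(x)]$. This says that $\delta$ transports $l$ to $M(x,x)$. Hence $(x,y)\mapsto(\delta(x),y)$ transports $(l,R^\sigma)$ to $X_M$.
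\end{proof}

\section{Post-Lie$_\infty$ algebras and transversal sections}\label{sec:oc}

In this section, we characterize post-Lie$_\infty$ algebras among open-closed homotopy Lie algebras in a homotopy invariant way.

\subsection{Sections and weak equivalences}

A morphism $(\phi,\psi)$ is a {\bf weak equivalence} if $\phi$ and $\psi(0,\cdot)$ are quasi-isomorphisms. It is then a quasi-isomorphism on $\g\oplus\h$, by the five lemma. We also consider {\bf pairs} $(E,\tau)$ and {\bf triples} $\bE=(E,\sigma,\tau)$, where $\sigma$ and $\tau$ are sections. Their morphisms must carry each chosen section to the corresponding one. In each setting, two objects are {\bf weakly equivalent} if a zigzag of weak equivalences joins them.

The linear part of \eqref{eq:sec} is $R_{1,0}+\mu_1\sigma_1=\sigma_1l_1$. So for two sections, $\tau_1-\sigma_1$ is a chain map $(\g,l_1)\to(\h,\mu_1)$.

\begin{defi}
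Two sections $\sigma,\tau$ are {\bf transversal} if $\tau_1-\sigma_1$ is a quasi-isomorphism. The triple $(E,\sigma,\tau)$ is then also called transversal.
\end{defi}

A post-Lie$_\infty$ structure $M$ gives the transversal triple $\bE(M)=(E(M),0,\Id)$. A morphism $\bE(M)\to\bE(N)$ has the form $(\psi(x,x),\psi(x,y))$ with $\psi(x,0)=0$. These are the usual $\infty$-morphisms of post-Lie$_\infty$ algebras, namely the maps of the dg cotrialgebras of \cite{LST}. Indeed, the dual commutative trialgebra consists of the formal functions vanishing at $y=0$, with products $ab$ and $(a*b)(x,y)=a(x,x)b(x,y)$. The {\bf quasi-isomorphisms} $M\to N$ are the weak equivalences $\bE(M)\to\bE(N)$.

We use three standard facts.
\begin{enumerate}
\item[(F1)] Every $L_\infty$-algebra is isomorphic to the product of a minimal one ($l_1=0$) and a contractible complex with no higher brackets \cite[Lemma 4.9]{Ko}.
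\item[(F2)] Conilpotent cocommutative dg coalgebras form a model category whose cofibrations are the injections and whose fibrant objects are the coalgebras of $L_\infty$-algebras. An $L_\infty$-morphism is a weak equivalence exactly when it is a quasi-isomorphism, and it is a fibration if its linear part is surjective \cite{Hin,Val20}.
\item[(F3)] Let $L\to\tilde L$ be a filtered morphism of dg Lie algebras with complete Lie filtrations $F_1\supset F_2\supset\cdots$, where $F_1$ is the whole algebra. If it is a quasi-isomorphism on each $F_n/F_{n+1}$, then every Maurer-Cartan element of $\tilde L$ is gauge equivalent to the image of one of $L$ \cite[Theorem 1.1]{DR}.
\end{enumerate}

A section $\sigma$ induces a map $[\sigma]:H(\g)\to H(\g\oplus\h)$ on the cohomology of the linear parts. Let $\Sigma(E)$ be the set of all these maps. Since $x\mapsto(x,\sigma_1x)$ splits the complex $\g\oplus\h$, the sections $\sigma,\tau$ are transversal if and only if
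\begin{equation}\label{eq:transv}
([\sigma],[\tau]):H(\g)\oplus H(\g)\longrightarrow H(\g\oplus\h)\quad\text{is bijective.}
\end{equation}

\begin{lem}\label{lem:sigma}
The isomorphisms on cohomology induced by a weak equivalence $E\to\tilde E$ identify $\Sigma(E)$ with $\Sigma(\tilde E)$.
\end{lem}

\begin{proof}
By (F2), all $L_\infty$-algebras are fibrant and cofibrant, and the projection $\pi:\g\oplus\h\to\g$ is a fibration. By homotopy lifting, every $L_\infty$-morphism $s:\g\to\g\oplus\h$ with $\pi s\simeq\Id$ is homotopic to a section. Homotopic morphisms agree on cohomology. So $\Sigma(E)$ consists of the maps induced by right inverses of $\pi$ in the homotopy category. There, a weak equivalence is an isomorphism between the arrows $\pi$ and $\tilde\pi$.
\end{proof}

\begin{lem}\label{lem:min}
Every triple is weakly equivalent to one whose base and fibre are minimal.
\end{lem}

\begin{proof}
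Pulling back along the inclusion of the minimal factor in (F1), we may assume that $\g$ is minimal. After a translation we have $\sigma=0$, so $R(x,0)=0$. After a change of coordinates on $\h$, we have $\h=\h_0\times\mathfrak c$, with $\h_0$ minimal and $(\mathfrak c,d)$ a contractible complex.

Let $L(\h)$ be the space of formal maps $(0,f(x,u))$ on $\g\oplus\h$ with $f(0,u)=f(x,0)=0$. It is a dg Lie algebra under the Nijenhuis-Richardson bracket, with differential $[(l,\mu),\cdot]$, and it is complete for the filtration by order in $x$. Equation \eqref{eq:oc} says that $(0,R-\mu)$ is a Maurer-Cartan element. The gauge group acts by isomorphisms of the form $(x,\psi(x,u))$.

Regarding a map on $\g\oplus\h_0$ as independent of $\mathfrak c$ gives a morphism $L(\h_0)\to L(\h)$. It is a quasi-isomorphism on each $F_n/F_{n+1}$. To see this, use the complete filtration by order in $u$. Its graded pieces are the maps
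\[
\Hom(\Sym^n\g\otimes\Sym^q\h_0,\h_0)\to\Hom(\Sym^n\g\otimes\Sym^q\h,\h),
\]
which are quasi-isomorphisms because $\mathfrak c$ is contractible. By (F3), we may therefore assume that $R(x,u_0,c)=(R_0(x,u_0),dc)$. The projection forgetting $c$ is then a weak equivalence onto $(\g,\h_0,l,R_0)$. It is the identity on the base, so it carries the two sections to sections.
\end{proof}

\begin{lem}\label{lem:direct}
Let $M$ be a post-Lie$_\infty$ structure and $\bE$ a triple weakly equivalent to $\bE(M)$. Then there is a weak equivalence $\bE(M)\to\bE$.
\end{lem}

\begin{proof}
For an $L_\infty$-algebra $B$, let $\mathcal C_B$ be the category of factorizations $B\sqcup B\to T\to B$ of the fold map in the model category (F2). It inherits a model structure, in which triples with base $B$ are fibrant. The triple $\bE(M)$ is also cofibrant, since its two sections embed $\bar\Sym(V)\oplus\bar\Sym(V)$ into $\bar\Sym(V\oplus V)$. Pullback along a morphism of bases is a right Quillen functor.

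We claim that pullbacks of a triple $\tilde\bE$ along homotopic morphisms $B\to\tilde B$ are isomorphic in the homotopy category of $\mathcal C_B$. Take a path object $P$ of $\tilde B$, with trivial cofibration $c:\tilde B\to P$ and trivial fibrations $e_0,e_1:P\to\tilde B$. Let $T\to\tilde\bE$ be a cofibrant replacement in $\mathcal C_{\tilde B}$. Let $T_P\in\mathcal C_P$ be the pushout of $T$ along $c\sqcup c$, so that $T\to T_P$ is a trivial cofibration. The map $\tilde\bE=c^*e_i^*\tilde\bE\to e_i^*\tilde\bE$ is a section of a trivial fibration. Hence the induced maps $T_P\to e_i^*\tilde\bE$ are weak equivalences in $\mathcal C_P$ for $i=0,1$. Derived pullback along a homotopy $B\to P$ proves the claim.

We now argue by induction along the zigzag. It suffices to treat two weak equivalences $\bE(M)\to\tilde\bE\leftarrow\bE$, with base maps $\chi$ and $\phi$. Let $B$ be the base of $\bE(M)$, and choose a quasi-isomorphism $\chi_0$ with $\phi\chi_0\simeq\chi$. In the homotopy category of $\mathcal C_B$,
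\[
\bE(M)\cong\chi^*\tilde\bE\cong(\phi\chi_0)^*\tilde\bE\cong\chi_0^*\bE.
\]
The first object is cofibrant and the last is fibrant, so this isomorphism is represented by a weak equivalence. Compose it with $\chi_0^*\bE\to\bE$.
\end{proof}

\subsection{The characterization}

\begin{thm}\label{thm:char}
\leavevmode
\begin{enumerate}
\item[(i)] The assignment $M\mapsto\bE(M)$ induces a bijection from quasi-isomorphism classes of post-Lie$_\infty$ algebras to weak equivalence classes of transversal triples.
\item[(ii)] A pair $(E,\tau)$ is weakly equivalent to $(E(M),\Id)$ for some post-Lie$_\infty$ algebra $M$ if and only if $E$ has a section transversal to $\tau$.
\item[(iii)] An open-closed homotopy Lie algebra is weakly equivalent to $E(M)$ for some post-Lie$_\infty$ algebra $M$ if and only if it has two transversal sections.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eq:transv}, transversality of a triple is invariant under weak equivalences. By Lemma \ref{lem:min}, a transversal triple is thus weakly equivalent to a transversal triple with $l_1=0$ and $\mu_1=0$. For the latter, $\tau_1-\sigma_1$ is bijective, so it is isomorphic to some $\bE(M)$ by Proposition \ref{pro:strict}. This proves surjectivity in (i) and sufficiency in (ii) and (iii).

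Injectivity in (i) is Lemma \ref{lem:direct} for $\bE=\bE(N)$. For necessity in (ii) and (iii), transport $[0],[\Id]\in\Sigma(E(M))$ along the zigzag by Lemma \ref{lem:sigma}, and apply \eqref{eq:transv}. In case (ii), the class $[\Id]$ is transported to $[\tau]$.
\end{proof}

Often the underlying space need not be changed.

\begin{pro}\label{pro:rect}
Suppose that the complexes $(\g,l_1)$ and $(\h,\mu_1)$ are isomorphic, and that $E$ has a section $\sigma$ transversal to $\tau$. Then $E$ has a section $\bar\sigma$ such that $\tau-\bar\sigma$ is invertible.
\end{pro}

\begin{proof}
Both complexes are the sum of their cohomology and the same contractible complex. So the quasi-isomorphism $\tau_1-\sigma_1$ is chain homotopic to an isomorphism. Choose a linear map $b:\g\to\h$ of degree $-1$ such that $\tau_1-\sigma_1-\mu_1b-bl_1$ is bijective. The formal map
\[
Y=[(l,R),(0,b(x))]=\big(0,\ \partial_2R(x,u)[b(x)]+b(l(x))\big)
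\]
has degree $0$ and commutes with $(l,R)$. As a vector field it raises the order in $x$, so its exponential converges to an automorphism $(x,\psi(x,u))$ of $E$. The linear part of $\psi$ is $u+(\mu_1b+bl_1)x$. Take $\bar\sigma(x)=\psi(x,\sigma(x))$.
\end{proof}

\section{Homotopy Rota-Baxter operators on arbitrary extensions}\label{sec:rb}

In this section, we determine which homotopy Rota-Baxter operators induce post-Lie$_\infty$ algebras, and show that the resulting condition is universal.

\subsection{The criterion}

Let $E=(\g,\h,l,R)$ be any open-closed homotopy Lie algebra. By \cite[Proposition 5.8]{LST}, a {\bf homotopy Rota-Baxter operator} on $E$ is a formal map $\Theta:\h\to\g$ of degree $0$ such that
\begin{equation}\label{eq:rb}
l(\Theta(x))=\Theta'(x)[\alpha(x)],\qquad\text{where}\quad\alpha(x)=R(\Theta(x),x).
\end{equation}
We call $\alpha$ the {\bf descendant} structure.

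\begin{thm}\label{thm:twisted}
For every homotopy Rota-Baxter operator $\Theta$, the map
\[
M^\Theta(x,y)=R(\Theta(x),y)
\]
is a twisted post-Lie$_\infty$ structure on $\h$, with underlying structure $\mu$ and sub-adjacent structure $\alpha$. It is untwisted if and only if $R(\Theta(x),0)=0$. Every twisted post-Lie$_\infty$ structure arises in this way.
\end{thm}

\begin{proof}
By the chain rule,
\[
(M^\Theta\circ M^\Theta)(x,y)=\partial_1R(\Theta(x),y)\big[\Theta'(x)[\alpha(x)]\big]+\partial_2R(\Theta(x),y)\big[R(\Theta(x),y)\big].
\]
This vanishes by \eqref{eq:rb} and \eqref{eq:oc}. The assertions about $M^\Theta(0,y)$, $M^\Theta(x,x)$ and $M^\Theta(x,0)$ are immediate. Conversely, for any twisted structure $M$, the map $\Theta=\Id$ satisfies \eqref{eq:rb} on $E(M)$, and $M^{\Id}=M$.
\end{proof}

Note that $E(M^\Theta)=\Theta^*E$, and that its section $\Id$ is given by the graph of $\Theta$. After translating this section to zero, the pair $(\Theta^*E,\Id)$ becomes an $L_\infty$-action of $(\h,\alpha)$ on $(\h,\mu)$. For an ordinary post-Lie algebra, the corresponding action is $x\rhd\cdot+[x,\cdot]$. We require an induced post-Lie$_\infty$ algebra to reproduce these data.

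\begin{defi}
The operator $\Theta$ {\bf induces} the post-Lie$_\infty$ algebra $N$ if the pairs $(\Theta^*E,\Id)$ and $(E(N),\Id)$ are weakly equivalent.
\end{defi}

The underlying and sub-adjacent $L_\infty$-algebras of $N$ are then quasi-isomorphic to $(\h,\mu)$ and $(\h,\alpha)$.

\begin{thm}\label{thm:main}
Let $\Theta$ be a homotopy Rota-Baxter operator on an arbitrary open-closed homotopy Lie algebra $(\g,\h,l,R)$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\Theta$ induces a post-Lie$_\infty$ algebra;
\item[(b)] $\Theta$ lifts to an $L_\infty$-morphism $(\Theta,\sigma):(\h,\alpha)\to\g\oplus\h$ such that $\Id-\sigma_1:(\h,\alpha_1)\to(\h,\mu_1)$ is a quasi-isomorphism.
\end{enumerate}
Each such lift determines an induced algebra, uniquely up to quasi-isomorphism.

If these conditions hold and the complexes $(\h,\alpha_1)$ and $(\h,\mu_1)$ are isomorphic, for instance if $R_{1,0}=0$, then $\sigma$ can be chosen with $\Id-\sigma$ invertible. An induced structure on $\h$ itself, with underlying structure $\mu$, is then
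\begin{equation}\label{eq:N}
N(x,y)=R(\Theta(z),y+\sigma(z))-\sigma'(z)[\alpha(z)],\qquad z=(\Id-\sigma)^{-1}(x).
\end{equation}
\end{thm}

\begin{proof}
In view of \eqref{eq:rb}, the map $(\Theta,\sigma)$ is an $L_\infty$-morphism if and only if $R(\Theta(x),\sigma(x))=\sigma'(x)[\alpha(x)]$. So (b) says that $\Theta^*E$ has a section $\sigma$ transversal to $\Id$, and the equivalence is Theorem \ref{thm:char}(ii). The algebra determined by $\sigma$ is the one corresponding to $(\Theta^*E,\sigma,\Id)$ under Theorem \ref{thm:char}(i). Since $\alpha_1=\mu_1+R_{1,0}\Theta_1$, the last part follows from Propositions \ref{pro:rect} and \ref{pro:strict}.
\end{proof}

Under \eqref{eq:hyp} we may take $\sigma=0$. Then \eqref{eq:N} is the structure of \cite[Theorem 5.10]{LST}. More generally, if $E$ has a section $s$ such that $\Id-s_1\Theta_1$ is a quasi-isomorphism, then (b) holds with $\sigma(x)=s(\Theta(x))$.

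\subsection{Universality of the criterion}

We now turn to ordinary Lie algebras. Here an open-closed structure is a Lie bracket on $\g\oplus\h$ for which the projection to $\g$ is a homomorphism. A Rota-Baxter operator is a linear map $T:\h\to\g$ whose graph is a subalgebra.

\begin{lem}\label{lem:T}
Let $\phi_0:\g\to\n$ be a homomorphism of Lie algebras and $T:\n\to\g$ a linear isomorphism. Then $T$ is a Rota-Baxter operator for an open-closed structure with base $\g$ and fibre $\n$, and its descendant Lie algebra is isomorphic to $\g$. It induces a post-Lie$_\infty$ algebra if and only if there is a homomorphism $\phi_1:\g\to\n$ such that $\phi_0-\phi_1$ is bijective.
\end{lem}

\begin{proof}
Transport the bracket of the direct product $\g\times\n$ along
\[
(x,w)\mapsto(x,\,w-\phi_0(x)+T^{-1}x).
\]
This map takes the graph of $\phi_0$ to the graph of $T$, which is therefore a subalgebra isomorphic to $\g$. The lifts of $T$ are given by $\sigma=\Id+(\phi_1-\phi_0)T$, with $\phi_1$ a homomorphism. Apply Theorem \ref{thm:main}.
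\end{proof}

The underlying and sub-adjacent structures of a post-Lie$_\infty$ algebra $N$ have the same differential $N_{0,1}$. The maps $N_{0,2}$ and $N_{1,1}$ make its cohomology a graded post-Lie algebra. So if the two structures are quasi-isomorphic to ordinary Lie algebras $\n$ and $\g$, then the pair $(\g,\n)$ comes from an ordinary post-Lie algebra.

\begin{ex}\label{ex:sl2}
Apply Lemma \ref{lem:T} with $\g=\mathfrak{sl}_2$, $\n$ abelian of dimension $3$ and $\phi_0=0$. No post-Lie$_\infty$ algebra has underlying and sub-adjacent algebras quasi-isomorphic to $\n$ and $\g$. Otherwise $\mathfrak{sl}_2$ would carry a pre-Lie product, which a classical argument excludes. Namely, the identity would be a $1$-cocycle, so Whitehead's lemma would give $e$ with $x\rhd e=x$ for all $x$. Then $\ad_e=(e\rhd\cdot)-\Id$ would have trace $-3$. Thus \cite[Theorem 5.10]{LST} fails without \eqref{eq:hyp}, even up to quasi-isomorphism.
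\end{ex}

\begin{thm}\label{thm:univ}
Let $X$ be an affine scheme of finite type over $\bk$. There is a Rota-Baxter operator $T$ on an extension of finite-dimensional Lie algebras, with fibre $\n$ and descendant Lie algebra $\g$, such that for every field $K\supset\bk$ the following are equivalent:
\begin{enumerate}
\item[(i)] $X(K)\neq\varnothing$;
\item[(ii)] $T\otimes K$ induces a post-Lie$_\infty$ algebra over $K$;
\item[(iii)] some post-Lie$_\infty$ algebra over $K$ has underlying and sub-adjacent algebras quasi-isomorphic to $\n\otimes K$ and $\g\otimes K$;
\item[(iv)] the pair $(\g\otimes K,\n\otimes K)$ comes from a post-Lie algebra over $K$.
\end{enumerate}
\end{thm}

\begin{proof}
After introducing variables for intermediate products, $X$ is defined by polynomials $f_1,\ldots,f_m$ of degree at most $2$ in $a_1,\ldots,a_r$. Let $A=\bk^{r+1}$, with coordinates $a_0,\ldots,a_r$, and let $A_0$ be the hyperplane $a_0=0$. Let $\beta:A\times A\to\bk^m$ be the symmetric bilinear map with
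\[
\beta(a,a)=\big(a_0^2f_j(a_1/a_0,\ldots,a_r/a_0)\big)_{1\le j\le m}.
\]
Choose $d\ge4$ such that
\begin{equation}\label{eq:d}
d^2-1>(r+1)^2+m^2+3,
\end{equation}
and put $U=\bk^d$ and $\s=\mathfrak{sl}(U)$. Define a $2$-step nilpotent Lie algebra
\[
\m=(U\otimes A)\oplus U^*\oplus(\wedge^2U\otimes\bk^m)\oplus\bk z
\]
whose only nonzero brackets, for $v,w\in U$, $a,b\in A$ and $\lambda\in U^*$, are
\[
[v\otimes a,w\otimes b]=(v\wedge w)\otimes\beta(a,b),\qquad[v\otimes a,\lambda]=a_0\lambda(v)z.
\]
They are $\s$-equivariant, so we can form $\n=\s\ltimes\m$. The subspace $\p=(U\otimes A_0)\oplus(\wedge^2U\otimes\bk^m)$ is an ideal of $\n$. The quotient
\[
\q=\n/\p=\s\ltimes(U\oplus U^*\oplus\bk z)
\]
is the semidirect product of $\s$ with a Heisenberg algebra. Put $\g=\p\times\q$, let $\phi_0$ be the composite $\g\to\p\subset\n$, and take $T$ as in Lemma \ref{lem:T}. From now on, scalars are extended to $K$.

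(i)$\Rightarrow$(ii). A point of $X$ is a vector $a$ with $a_0=1$ and $\beta(a,a)=0$. Then $\s\oplus(U\otimes a)\oplus U^*\oplus Kz$ is a subalgebra complementary to $\p$. It gives a homomorphism $\phi_1:\g\to\q\to\n$ with $\phi_0-\phi_1$ bijective.

The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) were noted above.

(iv)$\Rightarrow$(i). A post-Lie structure gives a linear isomorphism $\delta:\g\to\n$ and two homomorphisms $\rho_0,\rho_1:\g\to\Der(\n)$, namely $\rho_0(x)=\delta x\rhd\cdot$ and $\rho_1(x)=\rho_0(x)+\ad_{\delta x}$. They satisfy
\begin{equation}\label{eq:delta}
\delta[x,y]=\rho_i(x)\delta y-\rho_i(y)\delta x+(-1)^i[\delta x,\delta y],\qquad i=0,1.
\end{equation}
Derivations preserve the radical $\m$, so there is a homomorphism $\Der(\n)\to\Der(\s)=\s$. Let $\mathfrak k$ be its kernel, and let $\bar\rho_i:\g\to\s$ be its composite with $\rho_i$. The map $\bar\rho_1-\bar\rho_0$ is $\delta$ modulo $\m$, so it is surjective.

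\emph{Step 1: one of the $\bar\rho_i$ vanishes on $\s\subset\g$.} Suppose not. Then each $\bar\rho_i$ restricts to an automorphism of $\s$ and, being surjective, kills the radical of $\g$. Since $\s$ is a Levi subalgebra of $\g$, the difference of the two automorphisms is bijective. So $\s$ has an automorphism with no nonzero fixed vector. This is impossible, because in characteristic zero a finite-dimensional Lie algebra with such an automorphism is solvable \cite{Jac}. (This use of fixed vectors is familiar from the study of semisimple pairs, cf.\ \cite{BDV}.) Fix $i$ with $\rho_i(\s)\subset\mathfrak k$.

\emph{Step 2: $\rho_i(\q)=0$.} By Whitehead's first lemma, every derivation of $\n$ has the form $\ad_w+D$ with $D(\s)=0$. Such a $D$ is $\s$-linear and lies in $\mathfrak k$. If $\ad_w+D\in\mathfrak k$, it follows that $w\in\m$. The $\s$-modules $U$, $U^*$, $\wedge^2U$, $K$ and $\s$ are absolutely irreducible and pairwise non-isomorphic. Hence, by \eqref{eq:d},
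\[
\dim(\mathfrak k/\ad\m)\le\dim\End_\s(\n)=(r+1)^2+m^2+3<\dim\s.
\]
As $\s$ is simple, $\rho_i(\s)$ lies in the nilpotent ideal $\ad\m$, and so it is zero. The ideal of $\q$ generated by $\s$ is all of $\q$. Therefore $\rho_i(\q)=0$.

\emph{Step 3: construction of a point.} By \eqref{eq:delta}, the map $\iota=(-1)^i\delta|_\q$ is an injective homomorphism $\q\to\n$. Levi subalgebras are conjugate by Malcev's theorem, so we may assume that $\iota(\s)=\s$. Then $\iota(U)$ and $\iota(U^*)$ are non-isomorphic irreducible $\s$-submodules of $\n$ of dimension $d$. One of them is therefore $U^*$, and the other is $U\otimes a$ for some nonzero $a\in K^{r+1}$. Both are abelian, so $\beta(a,a)=0$. They do not commute with each other, so $a_0\ne0$. Thus $a/a_0$ is a point of $X(K)$.
\end{proof}

\begin{cor}
Consider the following two properties of finite-dimensional data: a Rota-Baxter operator on a Lie algebra extension induces a post-Lie$_\infty$ algebra; a pair of Lie algebras comes from a post-Lie algebra. Neither property descends from $\mathbb C$ to $\mathbb R$. Over $\mathbb Q$, deciding either one is algorithmically equivalent to deciding whether a finite system of polynomial equations has a rational solution.
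\end{cor}

\begin{proof}
For the first assertion, take the equation $a_1^2+1=0$. For the second, the construction in Theorem \ref{thm:univ} is effective. Conversely, each property amounts to the solvability of an explicit polynomial system, with an extra variable inverting a determinant. For operators this follows from Theorem \ref{thm:main}, and for pairs from the definition.
\end{proof}

\section{Cohomologies of post-Lie algebras}\label{sec:coh}

In this section, we compare the controlling complex with Chevalley-Eilenberg complexes and prove a Whitehead lemma together with its converse.

Let $M$ be a post-Lie$_\infty$ structure on $V$, let $\g$ be its sub-adjacent $L_\infty$-algebra, and put $\fd=(V\oplus V,X_M)$. The fibre $V$ is a $\fd$-module. Restricting it along the sections $0$ and $\Id$ gives $\g$-modules $V_0$ and $V_1$. We write $\bar C$ for Chevalley-Eilenberg complexes without $0$-cochains, and put
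\[
r_0f=f(x,0),\qquad r_1f=f(x,x),\qquad\mathcal K=\ker r_0\cap\ker r_1\subset\widehat C(V).
\]

\begin{pro}\label{pro:ses}
Equip $C(V)$ with the differential $d_M=[M,\cdot]$. There are exact sequences of complexes
\begin{gather*}
0\to\mathcal K\to C(V)\xrightarrow{\ r_1\ }\bar C(\g;\g)\to0,\\
0\to\mathcal K\to\bar C(\fd;V)\xrightarrow{(r_0,r_1)}\bar C(\g;V_0)\oplus\bar C(\g;V_1)\to0,
\end{gather*}
with the same differential on $\mathcal K$. The first is a sequence of dg Lie algebras.
\end{pro}

\begin{proof}
The differential of $\bar C(\fd;V)$ is $d_{\mathrm{CE}}f=\partial_2M[f]-(-1)^{|f|}f\circ M$. So \eqref{eq:prod} gives
\begin{equation}\label{eq:dM}
d_Mf=d_{\mathrm{CE}}f+\partial_1M[r_1f],
\end{equation}
and the two differentials agree on $\mathcal K$. In the first sequence, $r_1(f\circ g)=r_1f\diamond r_1g$ by Proposition \ref{pro:X}. In the second, $r_0$ and $r_1$ are restrictions along the two sections, hence chain maps. Finally, $f(x,y)=a(x-y)+b(y)$ has $r_0f=a$ and $r_1f=b$, which proves surjectivity in both cases.
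\end{proof}

For ordinary post-Lie algebras this is close to Letourmy's description of the cohomology of \cite{LST} by a Chevalley-Eilenberg complex of a pair of sections \cite[Section 5]{Let}.

Now let $\fa$ be an ordinary post-Lie algebra, with underlying and sub-adjacent Lie algebras $\n$ and $\g$, so that $\fd=\g\ltimes\n$. An {\bf $\fa$-module} is a space $W$ with a post-Lie structure on $\fa\oplus W$, in which $\fa$ is a subalgebra and $W$ is an ideal with zero operations. The cochains of $\fa\oplus W$ with arguments in $\fa$ and values in $W$ form a subcomplex, with components
\[
C^{p,q}=\Hom(\wedge^p\fa\otimes\wedge^q\fa,W),\qquad p\ge0,\ q\ge1.
\]
We denote its cohomology in total degree $k$ by $\mathcal H^k(\fa;W)$. For $W=\fa$ this is the cohomology of \cite[Definition 3.1]{LST}. An $\fa$-module is a $\fd$-module via $(x,y)w=x\rhd w+[y,w]$. Conversely, every $\fd$-module becomes an $\fa$-module by setting $w\rhd x=0$.

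\begin{thm}\label{thm:ss}
There is a spectral sequence, concentrated in $p\ge0$ and $q\ge1$ and converging to $\mathcal H^{p+q}(\fa;W)$, with
\[
E_2^{p,1}=H^p(\g;\Der(\n,W)),\qquad E_2^{p,q}=H^p(\g;H^q(\n;W))\quad(q\ge2).
\]
The action of $\g$ on $H^q(\n;W)$ is the natural one, and its action on $\Der(\n,W)$ is
\begin{equation}\label{eq:act}
(x\cdot f)(y)=x\rhd f(y)-f(x\rhd y)+f(x)\rhd y.
\end{equation}
\end{thm}

\begin{proof}
Filter by $p$. This is the restriction of the Hochschild-Serre filtration \cite{HS} for the ideal $\n\subset\fd$, and it is finite in each degree. The last term of \eqref{eq:dM} is $\pm(r_1f)\rhd y$, which maps $C^{p,q}$ to $C^{p+q,1}$. So it does not affect $d_0$, and it affects $d_1$ only in the row $q=1$. Since the row $q=0$ is absent, $E_1^{p,1}=\Hom(\wedge^p\g,\Der(\n,W))$. The other rows of $E_1$ are those of Hochschild and Serre. In the row $q=1$, the extra term contributes the last summand of \eqref{eq:act}, as in the formula for $\partial^{n-1}_n$ in \cite[Section 3]{LST}.
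\end{proof}

The representation \eqref{eq:act} is that of \cite{TBGS}, and the row $q=1$ is the cohomology defined there. So the theories of \cite{TBGS} and \cite{LST} agree whenever $H^q(\n;W)=0$ for all $q\ge2$.

\begin{thm}\label{thm:wh}
Let $\fa$ be a finite-dimensional post-Lie algebra. Then $\mathcal H^2(\fa;W)=0$ for all finite-dimensional $\fa$-modules $W$ if and only if the sub-adjacent Lie algebra $\g$ is semisimple.
\end{thm}

\begin{proof}
Let $\g$ be semisimple. Over $\mathbb C$, this forces $\n\cong\g$ by the rigidity theorem of \cite{BDM}. The structure constants generate a subfield of $\bk$ which embeds in $\mathbb C$, so $\n$ is semisimple in general. Whitehead's lemmas give $E_2^{1,1}=E_2^{0,2}=0$, and hence $\mathcal H^2(\fa;W)=0$.

Now suppose that $\g$ is not semisimple. Then $H^1(\g;P)\ne0$ for some finite-dimensional $\g$-module $P$, since otherwise $\g$ would be perfect and its adjoint module completely reducible. Choose a finite-dimensional $\fd$-module $W_0$ with $Z=\Der(\n,W_0)\ne0$: take $W_0=\bk$ if $\n$ is abelian, and $W_0=\n$ otherwise. Put $W=W_0\otimes Z^*\otimes P$, where $\fd$ acts on the last two factors through $\g$, and set $w\rhd x=0$.

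The action \eqref{eq:act} is then the natural one, and $\Der(\n,W)=Z\otimes Z^*\otimes P$. In characteristic zero this contains $P$ as a direct summand, so $E_2^{1,1}\ne0$. No differential $d_r$ with $r\ge2$ enters or leaves this position. Therefore $\mathcal H^2(\fa;W)\ne0$.
\end{proof}

\end{document}
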